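\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\mathcal{M}_b(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient absorption and measure data]{A capacitary criterion for
quasilinear elliptic equations with gradient absorption and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasilinear elliptic equations, measure data, gradient absorption,
Bessel capacities}
\subjclass[2020]{35J62, 35R06, 31C15}

\begin{abstract}
We study Dirichlet problems of $p$-Laplace type with an absorption term of
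the order of $|u|^r|\nabla u|^q$, where $0<q<p$. We prove that a finite measure
is an admissible datum if and only if it vanishes on the null sets of an
explicit Bessel capacity. In particular, for $p-1<q<p$ and $\mu\geq0$, the
equation $-\Delta_pu+|\nabla u|^q=\mu$ is solvable exactly when $\mu$ is absolutely
continuous with respect to $C_{1,q/(q-p+1)}$. The proof applies, on every dyadic
cube, the logarithmic estimate on which Colturato and Degiovanni based their
degree theory.
\end{abstract}
\maketitle


\section{Introduction}

Let $1<p<N$ and let $\Omega\subseteq\R^N$ be any bounded open set. Given
Carath\'eodory functions $a:\Omega\times\R^N\to\R^N$ and
$b:\Omega\times(\R\times\R^N)\to\R$, we ask for which finite signed Radon
measures $\mu$ one can solve
\begin{equation}\label{eq:main}
\begin{cases}
-\dv[a(x,\nabla u)]+b(x,u,\nabla u)=\mu &\quad\text{in $\Omega$}\,,\\
u=0 &\quad\text{on $\partial\Omega$}\,.
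\end{cases}
\end{equation}
The principal part is modelled on $-\Delta_p$, and $b$ is an absorption term of
the order of $|u|^r|\nabla u|^q$.

If $q=0$ and the principal part is the Laplacian, the answer is the theorem of
Baras and Pierre~\cite{BP}: for $r>1$, a solution exists if and only if $\mu$
vanishes on the null sets of the Bessel capacity $C_{2,r'}$. For the
$p$-Laplacian, see~\cite{BV,BNV1}. Existence rests there on a pointwise bound of
$|u|$ by a potential of $|\mu|$, which also bounds the absorption term.

If $q=p$, the answer is again known. The admissible measures are those vanishing
on sets of zero $p$-capacity, by a result of Boccardo, Gallou\"et and
Orsina~\cite{BGO97} (see also~\cite{BN,MP}).

Between these two cases lies the viscous Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
-\Delta_pu+|\nabla u|^q=\mu\,,\qquad p-1<q<p\,,\quad\mu\geq0\,.
\end{equation}
If $q<\frac{N(p-1)}{N-1}$, every measure is admissible. For larger $q$, it is
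necessary that $\mu$ vanish on the null sets of $C_{1,q/(q-p+1)}$. We refer to
Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron~\cite{BGV} and, for $p=2$,
to~\cite{NV}. The known sufficient conditions are stronger: either $\mu$ vanishes
on all sets of zero $p$-capacity, or $\mu$ is bounded by a small multiple of
$C_{1,q/(q-p+1)}$, see~\cite{BGV}. The second condition comes from the theory of
source terms~\cite{HMV,Ph}, which is extended to $|u|^r|\nabla u|^q$
in~\cite{BNV2}. To our knowledge, the sufficiency of the necessary condition has
remained open, even for the Laplacian.

We answer this question for signed measures and in the whole range $0<q<p$.
Our hypotheses, with constants $\nu,\beta>0$, are required for a.e.\
$x\in\Omega$ and all $s\in\R$, $\xi,\eta\in\R^N$:
\begin{itemize}
\item[$(i)$] $a(x,\xi)\cdot\xi\geq\nu|\xi|^p$ and $|a(x,\xi)|\leq\beta|\xi|^{p-1}$;
\item[$(ii)$] $[a(x,\xi)-a(x,\eta)]\cdot(\xi-\eta)>0$ if $\xi\neq\eta$;
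\item[$(iii)$] for some $r\geq0$ and $0<q<p$ with $r+q>p-1$, we have
\begin{align*}
|b(x,s,\xi)|&\leq\beta(1+|s|)^r|\xi|^q+e(x,s,\xi)\,,\\
b(x,s,\xi)\sign s&\geq\nu|s|^r|\xi|^q-e(x,s,\xi)\qquad\text{if $|s|\geq1$}\,,
\end{align*}
where $e(x,s,\xi)=e_0(x)+\beta|s|^{p-1}+\beta|\xi|^{p-1}$ and
$0\leq e_0\in L^1(\Omega)$.
\end{itemize}
An example with $r>0$ is $b=|s|^{r-1}s|\xi|^q-\lambda|s|^{p-2}s$, for any
$\lambda\in\R$. Set
\[
\tau=r+q-p+1\,,\qquad \alpha=\frac{pr+q}{r+q}\,,\qquad m=\frac{r+q}{\tau}\,,
\]
and let $C_{\alpha,m}$ be the capacity associated with the Bessel kernel
$G_\alpha$,
\[
C_{\alpha,m}(E)=\inf\left\{\|f\|_m^m:\ f\geq0\,,\ G_\alpha*f\geq1\text{ on $E$}\right\}.
\]
This is the capacity that appears for source terms in~\cite{BNV2}. We write
$\mu\ll C_{\alpha,m}$ if $|\mu|(E)=0$ for every Borel set $E\subseteq\Omega$ with
$C_{\alpha,m}(E)=0$.

\begin{thm}\label{thm:main}
Assume $(i)$--$(iii)$ and let $\mu$ be a finite signed Radon measure on $\Omega$.
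Then problem~\eqref{eq:main} has a renormalized solution (in the sense of
Section~\ref{sect:ren}) if and only if $\mu\ll C_{\alpha,m}$.
\end{thm}

\begin{cor}\label{cor:HJ}
Let $p-1<q<p$ and let $\mu\geq0$ be finite. Then~\eqref{eq:HJ}, with $u=0$ on
$\partial\Omega$, has a renormalized solution if and only if
$\mu\ll C_{1,q/(q-p+1)}$. In that case it has a nonnegative one.
\end{cor}

We also identify the reduced measure, in the spirit of~\cite{BMP}. For an
arbitrary $\mu$, the solutions of truncated problems lose in the limit exactly the
part of $\mu$ that is singular with respect to $C_{\alpha,m}$
(Theorem~\ref{thm:limit}).

The method comes from the paper~\cite{CD} of Colturato and Degiovanni on the
Fredholm alternative. Building on~\cite{BG}, they work in a nonlinear space
$\Phi^{1,p}_0(\Omega)$, in which a solution is bounded in terms of the mass of the
datum alone. Such a bound controls both the energy of the truncations and the
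integrability of the solution. Used once on $\Omega$, it gives compactness for
subcritical lower order terms. We use it on each dyadic cube, for a function
$(|u|-l)^+/d$ whose level $l$ and scale $d$ are read off from the measure, as in
the pointwise theory of Kilpel\"ainen and Mal\'y~\cite{KM}. This divides $\Omega$
into layers, on which the integrals of $|u|^r|\nabla u|^q$ are bounded by the
terms of a Wolff energy. Gradient estimates such as those of~\cite{Mi,Ph} involve
the whole right hand side, which here is $\mu-b$. In our estimate the absorption
term does not appear in the bound.

Section~\ref{sect:ren} collects known facts. In Section~\ref{sect:dom} we
introduce dominated pairs and state their two main properties, from which
Theorem~\ref{thm:main} is deduced in Section~\ref{sect:main}. The remaining
sections contain the proofs of those properties.

Since $\alpha m=p+(p-1)(p-q)/\tau>p$, the capacitary condition would be void for
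$p\geq N$, which is why we take $p<N$. We write $\|~\|_t$ for the $L^t$-norm,
$s^\pm=\max\{\pm s,0\}$ and $T_k(s)=\max\{-k,\min\{s,k\}\}$. Balls are open, and
$cB$ is the ball concentric with $B$ with $c$ times its radius. Functions and
measures on $\Omega$ are extended by zero to $\R^N$.


\section{Renormalized solutions and capacities}\label{sect:ren}

Let $\mathcal{T}^{1,p}_0(\Omega)$ be the set of measurable, a.e.\ finite functions
$u$ with $T_k(u)\in W^{1,p}_0(\Omega)$ for all $k>0$. Their gradient is defined by
$\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$. Let $\Mb$ be the space of finite signed
Radon measures. Each $\mu\in\Mb$ splits as $\mu=\mu_0+\mu_s^+-\mu_s^-$, where
$\mu_0$ vanishes on sets of zero $p$-capacity and $\mu_s$ is concentrated on such
a set. The next definition is taken from~\cite{DMOP}.

\begin{defn}
A function $u\in\mathcal{T}^{1,p}_0(\Omega)$ is a \emph{renormalized solution with
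datum} $\mu\in\Mb$ if $|\nabla u|^{p-1}\in L^t(\Omega)$ for all $t<\frac N{N-1}$ and
\begin{equation}\label{eq:ren}
\int_\Omega a(x,\nabla u)\cdot\nabla v\,dx
=\int_\Omega v\,d\mu_0+\int_\Omega v_+\,d\mu_s^+-\int_\Omega v_-\,d\mu_s^-
\end{equation}
whenever $v\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ agrees a.e.\ on
$\{\pm u>k\}$, for some $k$, with functions
$v_\pm\in W^{1,t}(\Omega)\cap L^\infty(\Omega)$, $t>N$.

It is a \emph{renormalized solution of}~\eqref{eq:main} if
$b(x,u,\nabla u)\in L^1(\Omega)$ and $u$ is a renormalized solution with datum
$\mu-b(x,u,\nabla u)$.
\end{defn}

Such a function also solves the equation in the sense of distributions.

\begin{thm}\label{thm:stab}
Let $u_n$ be renormalized solutions with data $\mu_n$, where
$\sup_n|\mu_n|(\Omega)<\infty$.
\begin{itemize}
\item[$(a)$] Along a subsequence, $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e.\ for some
$u\in\mathcal{T}^{1,p}_0(\Omega)$.
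\item[$(b)$] Suppose that $\mu_n=\mu+w_n$, or that
$\mu_n=(\eta_n*\mu)|_\Omega+w_n$ with standard mollifiers $\eta_n$, and that
$w_n\to w$ in $L^1(\Omega)$. Then $u$ is a renormalized solution with datum $\mu+w$.
\end{itemize}
\end{thm}

Part $(a)$ is in~\cite[Section~5.1]{DMOP}. Part $(b)$ is a special case of the
stability theorem~\cite[Theorem~3.4]{DMOP}. Indeed, by~\cite{BGO96} we can write
$\mu_0=f-\dv g$ in a ball containing $\overline\Omega$, with $f\in L^1$ and
$g\in L^{p'}$. The mollifications of $f$ and $g$ converge strongly, and those of
$\mu_s^\pm$ converge narrowly in $\Omega$.

As in~\cite{CD}, define odd increasing functions $\psi$ and $\varphi_p$ by
\[
\psi'(s)=\varphi_p'(s)^p=\frac1{\sqrt{1+s^2}\,[\log(\mathrm{e}+s^2)]^2}\,.
\]
The function $\psi$ is bounded and, for every $\eta>0$, there is $c_\eta>0$ with
\begin{equation}\label{eq:psi}
c_\eta(1+|s|)^{-1-\eta}\leq\psi'(s)\leq1\,.
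\end{equation}
The space $\Phi^{1,p}_0(\Omega)=\{u:\varphi_p(u)\in W^{1,p}_0(\Omega)\}$ carries the
distance $\|\nabla\varphi_p(u)-\nabla\varphi_p(v)\|_p$. From the definition and
from~\cite[Proposition~2.9]{CD} we have the following.

\begin{prop}\label{prop:Phi}
As $u$ ranges over a bounded subset of $\Phi^{1,p}_0(\Omega)$, the functions
$|\nabla u|^{p-1}$ are bounded in $L^t(\Omega)$ for $t<\frac N{N-1}$, the functions
$|u|^{p-1}$ are bounded in $L^t(\Omega)$ for $t<\frac N{N-p}$, and the functions
$T_k(u)$ are bounded in $W^{1,p}_0(\Omega)$ for each $k$.
\end{prop}

For a finite measure $\sigma\geq0$ on $\R^N$ we put
\[
\omega(x,t)=\left(\frac{\sigma(B(x,t))}{t^{N-p}}\right)^{\frac1{p-1}},\qquad
\Lambda(x,\rho)=\int_\rho^\infty\omega(x,t)\,\frac{dt}t\,.
\]
Since $m'=\frac{r+q}{p-1}$, the Wolff potential associated with $C_{\alpha,m}$ is
\[
W\sigma(x)=\int_0^1\left(\frac{\sigma(B(x,t))}{t^{N-\alpha m}}\right)^{m'-1}\frac{dt}t
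=\int_0^1t^{p-q}\,\omega(x,t)^\tau\,\frac{dt}t\,.
\]
Note that $1\leq\alpha<N$ and that null sets of $C_{\alpha,m}$ are Lebesgue null.

\begin{thm}\label{thm:pot}
For every finite measure $\sigma\geq0$ on $\R^N$:
\begin{itemize}
\item[$(a)$] $C_{\alpha,m}(\{W\sigma=\infty\})=0$;
\item[$(b)$] if $y\mapsto\sup_{0<\rho\leq1}\rho^{\alpha-N}\sigma(B(y,\rho))$ belongs to
$L^{m'}(\R^N)$, then $\sigma$ vanishes on the null sets of $C_{\alpha,m}$.
\end{itemize}
\end{thm}

Part $(a)$ is trivial if $\alpha m>N$. Otherwise it follows from the weak type
estimate of Hedberg and Wolff, see~\cite[Proposition~6.3.12]{AH}. In part $(b)$,
the Muckenhoupt--Wheeden inequality~\cite[Theorem~3.6.2]{AH} gives
$G_\alpha*\sigma\in L^{m'}$, and H\"older's inequality gives
$\sigma(E)\leq\|G_\alpha*\sigma\|_{m'}\,C_{\alpha,m}(E)^{1/m}$.


\section{Pairs dominated by a measure}\label{sect:dom}

Unless otherwise stated, $C$ denotes constants depending only on
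$N,p,q,r,\nu,\beta$. The next definition is a weak form of the inequality
$-\sign(u)\dv[a(x,\nabla u)]+h\leq\sigma$.

\begin{defn}
Let $\sigma\geq0$ be a finite measure on $\R^N$. A pair $(u,h)$ is \emph{dominated
by} $\sigma$ if $u\in\mathcal{T}^{1,p}_0(\Omega)$, $|\nabla u|^{p-1}\in L^1(\Omega)$,
$0\leq h\in L^1(\Omega)$ and
\begin{equation}\label{eq:dom}
\int_\Omega a(x,\nabla u)\cdot\nabla[S(u)\phi]\,dx+\int_\Omega h\,|S(u)|\,\phi\,dx
\leq\|S\|_\infty\int\phi\,d\sigma
\end{equation}
for all $0\leq\phi\in C^1_c(\R^N)$ and all odd, nondecreasing, continuous, piecewise
$C^1$ functions $S$ that are constant near $\pm\infty$.
\end{defn}

\begin{rem}\label{rem:dom}
Let $u$ be a renormalized solution with datum $\mu-w$. Suppose that
$w\sign u\geq h-g$, where $w,h,g\in L^1(\Omega)$ and $h,g\geq0$. Taking $v=S(u)\phi$
and $v_\pm=S(\pm\infty)\phi$ in~\eqref{eq:ren}, we see that $(u,h)$ is dominated
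by $|\mu|+g\,dx$.
\end{rem}

The following is a scaled and localized version of~\cite[Theorem~2.6]{CD}.

\begin{prop}
Let $(u,h)$ be dominated by $\sigma$. Let $l\geq0$, $d>0$, $z=(|u|-l)^+/d$ and
$0\leq\zeta\in C^1_c(\R^N)$. Then
\begin{multline}\label{eq:loc}
d^{p-1}\int\psi'(z)|\nabla z|^p\zeta^p\,dx+\int h\,\psi(z)\,\zeta^p\,dx\\
\leq C\int\zeta^p\,d\sigma+Cd^{p-1}\int|\nabla z|^{p-1}\zeta^{p-1}|\nabla\zeta|\,dx<\infty\,.
\end{multline}
Moreover, $u/d\in\Phi^{1,p}_0(\Omega)$ and, for all $k>0$,
\begin{gather}
\label{eq:glob}
d^{p-1}\|\nabla\varphi_p(u/d)\|_p^p\leq C\sigma(\R^N)\,,\\
\label{eq:Tk}
\nu\|\nabla T_k(u)\|_p^p+k\int_{\{|u|\geq k\}}h\,dx\leq k\,\sigma(\R^N)\,.
\end{gather}
\end{prop}

\begin{proof}
In~\eqref{eq:dom} take $S(s)=\sign(s)\,\psi(T_k((|s|-l)^+/d))$ and $\phi=\zeta^p$.
We have $S(u)=0$ where $z=0$, and $|\nabla u|=d|\nabla z|$ a.e.\ where $z>0$. Hence
$(i)$ and monotone convergence, as $k\to\infty$, give~\eqref{eq:loc}.

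If $l=0$, $\zeta\leq1$ and $\zeta=1$ on $\overline\Omega$, the same choice bounds
$\varphi_p(T_k(u/d))$ in $W^{1,p}_0(\Omega)$ uniformly in $k$ and
gives~\eqref{eq:glob}. With this $\zeta$ and $S=T_k$ we obtain~\eqref{eq:Tk}.
\end{proof}

The two results below are proved in Sections~\ref{sect:layers}
and~\ref{sect:nec}, respectively.

\begin{thm}\label{thm:conc}
\textbf{\emph{(Concentration property)}}
For every finite measure $\sigma\geq0$ on $\R^N$ there is a Borel set $Z$, with
$C_{\alpha,m}(Z)=0$, such that
\[
\limsup_{k\to\infty}\ \sup_{(u,h)}\int_{\{|u|>k\}}
\min\{h,|u|^r|\nabla u|^q\}\,\phi\,dx\leq C\int_Z\phi\,d\sigma
\]
for every bounded, uniformly continuous $\phi\geq0$ on $\R^N$. The supremum is
over all pairs dominated by $\sigma$.
\end{thm}

\begin{thm}\label{thm:nec}
\textbf{\emph{(Absolute continuity property)}}
Let $(u,0)$ be dominated by some finite measure and let
$|u|^r|\nabla u|^q\in L^1(\Omega)$. If the distribution $-\dv[a(x,\nabla u)]$ is a
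measure $\hat\mu\in\Mb$, then $\hat\mu\ll C_{\alpha,m}$.
\end{thm}


\section{Proof of Theorem~\ref{thm:main}}\label{sect:main}

Fix any $\mu\in\Mb$. In this section $C$ may depend on all the data, but not on
$n$ or $k$. For $n\geq1$ we truncate $b$ by setting
\[
b_n(x,s,\xi)=\max\left\{-n-n^2T_1(s^-),\,\min\left\{b(x,s,\xi),\,n+n^2T_1(s^+)\right\}\right\}.
\]
These are Carath\'eodory functions, with $b_n=b$ where $|b|\leq n$, and
\begin{gather}
\label{eq:bn1}
|b_n|\leq\min\{|b|,2n^2\}\,,\qquad b_n\sign s\geq-n\,,\\
\label{eq:bn2}
b_n\sign s\geq\min\{n^2,\nu|s|^r|\xi|^q\}-e\qquad\text{if $|s|\geq1$}\,.
\end{gather}
Consider the problems
\begin{equation}\label{eq:trunc}
\begin{cases}
-\dv[a(x,\nabla u)]+b_n(x,u,\nabla u)=\mu &\quad\text{in $\Omega$}\,,\\
u=0 &\quad\text{on $\partial\Omega$}\,.
\end{cases}
\end{equation}

\begin{lem}\label{lem:ex}
For each $n$, problem~\eqref{eq:trunc} has a renormalized solution.
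\end{lem}

\begin{proof}
Suppose first that $\mu\in L^\infty(\Omega)$, and replace $b_n$ with $tb_n$,
$0\leq t\leq1$. Since $b_n$ is bounded, the entropy solutions of these problems lie
in a fixed ball of $\Phi^{1,p}_0(\Omega)$ by~\cite[Theorem~2.6]{CD}. The degree
of~\cite{CD} on a larger ball is therefore $1$, and there is a weak solution in
$W^{1,p}_0(\Omega)$ for $t=1$, see~\cite[Theorems~3.2--3.4 and~3.7]{CD}. (The
classical Leray--Lions theorem also gives this.) A weak solution with bounded
datum is a renormalized solution.

In general, let $v_j$ be such a solution for $\eta_j*\mu$. By
Theorem~\ref{thm:stab}$(a)$, a subsequence converges a.e.\ together with its
gradients. Then $b_n(x,v_j,\nabla v_j)$ converges in $L^1(\Omega)$ by dominated
convergence, and Theorem~\ref{thm:stab}$(b)$ applies.
\end{proof}

Let $u_n$ be any renormalized solution of~\eqref{eq:trunc}, and put
\begin{gather*}
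w_n=b_n(x,u_n,\nabla u_n)\,,\qquad H_n=|u_n|^r|\nabla u_n|^q\,,\\
g_n=e(x,u_n,\nabla u_n)+2^r\beta|\nabla T_1(u_n)|^q\,.
\end{gather*}
We have $|w_n|\leq g_n$ where $|u_n|<1$, and $w_n\sign u_n\geq-g_n$ everywhere.
Together with $(iii)$, this gives
\begin{equation}\label{eq:wn}
w_n\sign u_n\geq|w_n|-2g_n\,,\qquad |w_n|\leq g_n+C\min\{|w_n|,H_n\}\,.
\end{equation}
The next lemma follows the normalization argument of~\cite[Lemma~4.1]{CD}. Here the
absorption forces the normalized sequence to vanish, so no nonresonance condition
is needed (compare~\cite{APP}).

\begin{lem}\label{lem:apriori}
The sequences $(g_n)$ and $(w_n)$ are bounded in $L^1(\Omega)$, and $(u_n)$ is bounded
in $\Phi^{1,p}_0(\Omega)$.
\end{lem}

\begin{proof}
Set $t_n=\int_\Omega(|u_n|^{p-1}+|\nabla u_n|^{p-1})\,dx$. By~\eqref{eq:bn1} and
Remark~\ref{rem:dom}, $(u_n,0)$ is dominated by $|\mu|+n\chi_\Omega\,dx$.
From~\eqref{eq:glob} with $d^{p-1}=n$ and Proposition~\ref{prop:Phi} we get
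$t_n\leq Cn$. In particular, $g_n\in L^1(\Omega)$.

By~\eqref{eq:wn}, the pair $(u_n,|w_n|)$ is dominated by $|\mu|+2g_n\,dx$.
Thus~\eqref{eq:Tk} with $k=1$ yields
\[
\nu\|\nabla T_1(u_n)\|_p^p+\|w_n\|_1\leq|\mu|(\Omega)+3\|g_n\|_1
\leq C\left(1+t_n+\|\nabla T_1(u_n)\|_p^q\right).
\]
Since $q<p$, we obtain $\|g_n\|_1+\|w_n\|_1\leq C(1+t_n)$. In view
of~\eqref{eq:glob}, it remains to bound $t_n$.

Suppose that $t_n\to\infty$ along a subsequence, and let $v_n=t_n^{-1/(p-1)}u_n$.
By~\eqref{eq:glob} and~\eqref{eq:Tk}, $(v_n)$ is bounded in $\Phi^{1,p}_0(\Omega)$ and
\begin{equation}\label{eq:small}
\|\nabla T_\eps(v_n)\|_p^p\leq C\eps\qquad\text{for all $\eps>0$}\,.
\end{equation}
Integrating~\eqref{eq:bn2} and dividing by $t_n$, we find
\[
\int_{\{|u_n|\geq1\}}\min\left\{\frac{n^2}{t_n},\,
\nu\,t_n^{\frac\tau{p-1}}|v_n|^r|\nabla v_n|^q\right\}dx\leq C\,.
\]
Since $n^2/t_n\to\infty$ and $\tau>0$, it follows that
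$\chi_{\{|v_n|>\eps\}}\nabla v_n\to0$ in measure for each $\eps>0$.
By~\eqref{eq:small}, $\nabla v_n\to0$ in measure. The functions
$\nabla\varphi_p(v_n)$, being bounded in $L^p$, then tend to $0$ in $L^1$. By
Poincar\'e's inequality, $v_n\to0$ in measure. Proposition~\ref{prop:Phi} and
Vitali's theorem now give
\[
1=\int_\Omega\left(|v_n|^{p-1}+|\nabla v_n|^{p-1}\right)dx\to0\,,
\]
which is absurd.
\end{proof}

There is a unique decomposition $\mu=\mu_a+\mu_c$ in which $\mu_a\ll C_{\alpha,m}$ and
$\mu_c$ is concentrated on a null set of $C_{\alpha,m}$.

\begin{thm}\label{thm:limit}
Along a subsequence, $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e., where
$u\in\Phi^{1,p}_0(\Omega)$, $b(x,u,\nabla u)\in L^1(\Omega)$ and
\[
-\dv[a(x,\nabla u)]+b(x,u,\nabla u)=\mu_a\qquad\text{in $\mathcal{D}'(\Omega)$}\,.
\]
If $\mu\ll C_{\alpha,m}$, then $w_n\to b(x,u,\nabla u)$ in $L^1(\Omega)$ along this
subsequence, and $u$ is a renormalized solution of~\eqref{eq:main}.
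\end{thm}

\begin{proof}
Lemma~\ref{lem:apriori} and Theorem~\ref{thm:stab}$(a)$ give the a.e.\ convergence to
some $u\in\Phi^{1,p}_0(\Omega)$. Then $w_n\to w:=b(x,u,\nabla u)$ a.e., and
$w\in L^1(\Omega)$ by Fatou's lemma. By Proposition~\ref{prop:Phi} and Vitali's
theorem, $a(x,\nabla u_n)\to a(x,\nabla u)$ in $L^1$, and $(g_n)$ converges in $L^1$
(recall that $\nabla u=0$ a.e.\ on $\{|u|=1\}$). Passing to a further subsequence,
we may assume that $2g_n\leq g$ for some $g\in L^1(\Omega)$. All the pairs
$(u_n,|w_n|)$ are then dominated by the single measure
\[
\sigma=|\mu|+g\,dx\,.
\]
Let $Z$ be the set given by Theorem~\ref{thm:conc}. By~\eqref{eq:wn}, for each $k$,
\begin{multline*}
|w_n-w|\leq\min\left\{|w_n-w|,\ |w|+g+Ck^r|\nabla T_k(u_n)|^q\right\}\\
+C\chi_{\{|u_n|>k\}}\min\{|w_n|,H_n\}\,.
\end{multline*}
For fixed $k$, the first term on the right tends to $0$ a.e.\ and is uniformly
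integrable, because $q<p$. Letting $n\to\infty$ and then $k\to\infty$, we get from
Theorem~\ref{thm:conc}
\begin{equation}\label{eq:defect}
\limsup_n\int_\Omega|w_n-w|\,\phi\,dx\leq C\int_Z\phi\,d\sigma=C\int_Z\phi\,d|\mu|
\end{equation}
for all bounded, uniformly continuous $\phi\geq0$.

If $\mu\ll C_{\alpha,m}$, the choice $\phi=1$ shows that $w_n\to w$ in $L^1(\Omega)$.
By Theorem~\ref{thm:stab}$(b)$, $u$ is a renormalized solution of~\eqref{eq:main}.

In general, a subsequence of $(w_n-w)\,dx$ converges weakly$^*$ to some
$\mu^*\in\Mb$, which is concentrated on $Z$ by~\eqref{eq:defect}. We have
\[
-\dv[a(x,\nabla u)]=\mu-\mu^*-w\qquad\text{in $\mathcal{D}'(\Omega)$}\,.
\]
The pair $(u,0)$ is dominated by $\sigma$. Indeed, in~\eqref{eq:dom} the term
$S(u_n)\,a(x,\nabla u_n)\cdot\nabla\phi$ converges in $L^1$. Fatou's lemma applies to
$S'(u_n)\,\phi\,a(x,\nabla u_n)\cdot\nabla u_n$, since $\nabla u=0$ a.e.\ on the set
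where $u$ is a corner point of $S$. Moreover, by $(iii)$,
\begin{equation}\label{eq:HL1}
|u|^r|\nabla u|^q\leq|\nabla T_1(u)|^q
+\nu^{-1}\left(|b(x,u,\nabla u)|+e(x,u,\nabla u)\right)\in L^1(\Omega)\,.
\end{equation}
Theorem~\ref{thm:nec} gives $\mu-\mu^*\ll C_{\alpha,m}$. Hence $\mu-\mu^*=\mu_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows from Lemma~\ref{lem:ex} and Theorem~\ref{thm:limit}.
Conversely, let $u$ be a renormalized solution of~\eqref{eq:main} and let
$\hat\mu=\mu-b(x,u,\nabla u)$. Then $(u,0)$ is dominated by $|\hat\mu|$, so
$u\in\Phi^{1,p}_0(\Omega)$ and~\eqref{eq:HL1} holds. By Theorem~\ref{thm:nec},
$\hat\mu\ll C_{\alpha,m}$, and therefore $\mu\ll C_{\alpha,m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HJ}]
Here $r=0$, $\alpha=1$ and $m=q/(q-p+1)$. Necessity follows from
Theorem~\ref{thm:nec}. For sufficiency, take $b(s,\xi)=T_1(2s+1)|\xi|^q$, which
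satisfies $(iii)$ and equals $|\xi|^q$ for $s\geq0$. The solution constructed above
is an iterated a.e.\ limit of weak solutions $v\in W^{1,p}_0(\Omega)$
of~\eqref{eq:trunc} with bounded nonnegative data. It is enough to check that
$v\geq0$, which is the usual weak maximum principle.

Suppose that $M=\operatorname{ess\,sup}v^-\in(0,\infty]$. For $0<k<M$, test with
$v_k=(v^--k)^+\neq0$. Since $|b_n|\leq2n^2|\xi|^{p-1}$, the inequalities of H\"older
and Sobolev give
\[
\nu\|\nabla v_k\|_p^p\leq2n^2\int_\Omega|\nabla v_k|^{p-1}v_k\,dx
\leq Cn^2\,|\{k<v^-<M\}|^{1/N}\,\|\nabla v_k\|_p^p\,.
\]
This is impossible as $k\uparrow M$.
\end{proof}


\section{Estimates on balls}

In this section and the next, $(u,h)$ is dominated by $\sigma$. Fix exponents,
depending only on $N$ and $p$, with
\[
p-1<\gamma<\gamma_1<\frac{N(p-1)}{N-p}\,.
\]

\begin{lem}\label{lem:ball}
Let $B=B(x,\rho)$ be any ball in $\R^N$, and let $z=(|u|-l)^+/d$ with $l\geq0$ and
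$d>0$. Assume that
\begin{equation}\label{eq:hyp}
\int_{2B}z^\gamma\,dy\leq\rho^N\,,\qquad\omega(x,2\rho)\leq d\,.
\end{equation}
Then
\[
\rho^p\int_B|\nabla\varphi_p(z)|^p\,dy+\int_Bz^{\gamma_1}\,dy\leq C\rho^N\,,\qquad
\int_{B\cap\{z\geq1\}}h\,dy\leq C\rho^{N-p}d^{p-1}\,.
\]
\end{lem}

\begin{proof}
Use~\eqref{eq:loc} with $\chi_B\leq\zeta\leq\chi_{2B}$ and $|\nabla\zeta|\leq2/\rho$.
By Young's inequality,
\[
|\nabla z|^{p-1}\zeta^{p-1}|\nabla\zeta|
\leq\eps\,\psi'(z)|\nabla z|^p\zeta^p+C_\eps\,\psi'(z)^{1-p}|\nabla\zeta|^p\,,
\]
and $\psi'(z)^{1-p}\leq C(1+z^\gamma)$ by~\eqref{eq:psi}. For small $\eps$ the first
term can be absorbed, and~\eqref{eq:hyp} gives
\[
d^{p-1}\int_B|\nabla\varphi_p(z)|^p\,dy+\int_Bh\,\psi(z)\,dy\leq C\rho^{N-p}d^{p-1}\,.
\]
By~\eqref{eq:hyp}, $\varphi_p(z)\leq C$ on at least half of $B$. The
Sobolev--Poincar\'e inequality then yields $\int_B\varphi_p(z)^{p^*}dy\leq C\rho^N$,
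where $p^*=\frac{Np}{N-p}$. Finally, $z^{\gamma_1}\leq C(1+\varphi_p(z)^{p^*})$
by~\eqref{eq:psi}, because $\gamma_1<p^*(1-1/p)$.
\end{proof}

The next lemma is the potential estimate of Kilpel\"ainen and Mal\'y~\cite{KM}. We
need it for dominated pairs, so we include a version of their iteration.

\begin{lem}\label{lem:KM}
There is $K=K(N,p,\nu,\beta)>0$ such that $|u(x)|\leq K\Lambda(x,0)$ for a.e.\ $x$.
\end{lem}

\begin{proof}
We may assume that $u\neq0$. By~\eqref{eq:glob} and Proposition~\ref{prop:Phi},
$|u|^\gamma$ is integrable. Let $x$ be a point of approximate continuity of $u$ with
$\Lambda(x,0)<\infty$. Given $\rho_0>0$ and $M\geq1$, set $\rho_j=2^{-j}\rho_0$ and
\begin{align*}
l_0&=0\,,& d_0&=\Bigl(\rho_0^{-N}\int|u|^\gamma\,dy\Bigr)^{1/\gamma}+\omega(x,2\rho_0)\,,\\
l_{j+1}&=l_j+Md_j\,,& d_{j+1}&=\tfrac12d_j+\omega(x,2\rho_{j+1})\,.
\end{align*}
Let $z_j=(|u|-l_j)^+/d_j$. Condition~\eqref{eq:hyp} holds for $(\rho_0,l_0,d_0)$.
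Suppose that it holds for $(\rho_j,l_j,d_j)$. Since $z_{j+1}\leq2(z_j-M)^+$,
Lemma~\ref{lem:ball} gives
\[
\int_{B(x,2\rho_{j+1})}z_{j+1}^\gamma\,dy
\leq2^\gamma M^{\gamma-\gamma_1}\int_{B(x,\rho_j)}z_j^{\gamma_1}\,dy
\leq CM^{\gamma-\gamma_1}\rho_{j+1}^N\,.
\]
Fix $M$ with $CM^{\gamma-\gamma_1}\leq1$. Then~\eqref{eq:hyp} holds for all $j$.

We have $\sum_jd_j\leq2d_0+C\Lambda(x,0)$. Hence $d_j\to0$ and
$l_j\uparrow l\leq C(d_0+\Lambda(x,0))$. The mean of $[(|u|-l)^+]^\gamma$ over
$B(x,2\rho_j)$ is at most $Cd_j^\gamma$, so $|u(x)|\leq l$. It remains to let
$\rho_0\to\infty$, which makes $d_0\to0$.
\end{proof}


\section{The decomposition into layers}\label{sect:layers}

We first note three elementary properties of $\Lambda$, which is nonincreasing in
$\rho$. From the definition,
\begin{equation}\label{eq:L1}
\omega(x,\rho)\leq C\Lambda(x,\rho)\,,\qquad
\Lambda(x,\rho)\leq C\left(\rho^{p-N}\sigma(\R^N)\right)^{\frac1{p-1}}.
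\end{equation}
If $c\geq1$ and $|x-y|\leq c\rho$, then $B(x,t)\subseteq B(y,(1+c)t)$ for $t\geq\rho$,
whence
\begin{equation}\label{eq:L2}
\Lambda(x,\rho)\leq C_c\,\Lambda(y,c\rho)\,.
\end{equation}

For a half-open dyadic cube $Q$, with centre $x_Q$ and diameter $\rho_Q$, let
\[
B_Q=B(x_Q,\rho_Q)\,,\qquad\lambda_Q=\sup_{y\in2B_Q}\Lambda(y,\rho_Q)\,.
\]
These numbers do not depend on $(u,h)$. With a constant $L\geq2K$ to be chosen,
define
\[
A_Q=\{y\in Q:\ |u(y)|>L\lambda_Q\}\,,\qquad
E_Q=A_Q\setminus\bigcup_{Q'\text{ child of }Q}A_{Q'}\,.
\]
The sets $E_Q$ are the layers mentioned in the Introduction.

\begin{lem}\label{lem:layer}
One can choose $L=L(N,p,\nu,\beta)$ so that, for every dyadic cube $Q$,
\begin{gather}
\label{eq:AQ}
\int_{A_Q}h\,dy\leq C\sigma(3B_Q)\,,\\
\label{eq:EQ}
\int_{E_Q}|u|^r|\nabla u|^q\,dy\leq C\rho_Q^{p-q}\,\lambda_Q^\tau\,\sigma(3B_Q)\,.
\end{gather}
\end{lem}

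\begin{proof}
Write $B=B_Q$ and $\rho=\rho_Q$. By Lemma~\ref{lem:KM}, for a.e.\ $y\in2B$,
\begin{equation}\label{eq:excess}
(|u(y)|-K\lambda_Q)^+\leq K\int_0^\rho\omega(y,t)\,\frac{dt}t
\leq C\sum_{i\geq0}\omega(y,2^{-i}\rho)\,.
\end{equation}
If $\sigma(3B)=0$, the right hand side vanishes and $A_Q$ is a null set. So assume
that $\sigma(3B)>0$.

For $t\leq\rho$ we have $\sigma(B(y,t))\leq\sigma(3B)$ on $2B$, and
$\int_{2B}\sigma(B(y,t))\,dy\leq Ct^N\sigma(3B)$. Since $\gamma>p-1$, it follows that
\[
\int_{2B}\omega(y,t)^\gamma\,dy
\leq C\rho^N\left(\frac t\rho\right)^{N-\gamma\frac{N-p}{p-1}}\omega(x_Q,3\rho)^\gamma\,.
\]
The exponent of $t/\rho$ is positive. We can therefore sum in~\eqref{eq:excess},
using Minkowski's inequality if $\gamma\geq1$ and the subadditivity of
$s\mapsto s^\gamma$ otherwise. We find that~\eqref{eq:hyp} holds with
\[
l=K\lambda_Q\,,\qquad d=C_1\,\omega(x_Q,3\rho)\,,
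\]
for a suitable constant $C_1$. Note that $\rho^{N-p}d^{p-1}=C\sigma(3B)$, and that
$d\leq C_2\lambda_Q$ by~\eqref{eq:L1}.

Choose $L=2K+C_2$. On $A_Q$, the function $z=(|u|-l)^+/d$ then satisfies
\[
z\geq1\,,\qquad dz\leq|u|\leq2dz\,.
\]
Thus~\eqref{eq:AQ} follows from Lemma~\ref{lem:ball}.

By~\eqref{eq:L2} with $c=3$, we have $\lambda_{Q'}\leq C\lambda_Q$ for every child
$Q'$ of $Q$. Hence $|u|\leq C\lambda_Q$ on $E_Q$. Since $r=\tau+(p-1-q)$, we get
\begin{equation}\label{eq:onEQ}
|u|^r|\nabla u|^q\leq C\lambda_Q^\tau\,d^{p-1}\rho^{-q}\,z^{p-1-q}(\rho|\nabla z|)^q
\qquad\text{a.e.\ on $E_Q$}\,.
\end{equation}
For $z\geq1$ and $t\geq0$, Young's inequality and~\eqref{eq:psi} give
\[
z^{p-1-q}t^q\leq\psi'(z)t^p+\left(z^{p-1-q}\psi'(z)^{-q/p}\right)^{\frac p{p-q}}
\leq\psi'(z)t^p+C_\eta\,z^{p-1+\frac{q\eta}{p-q}}\,.
\]
Fix $\eta$ so small that the last exponent is at most $\gamma$.
By~\eqref{eq:hyp} and Lemma~\ref{lem:ball}, the integral of
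$z^{p-1-q}(\rho|\nabla z|)^q$ over $E_Q$ is at most $C\rho^N$.
Now~\eqref{eq:EQ} follows from~\eqref{eq:onEQ}.
\end{proof}

The sum of the right hand sides of~\eqref{eq:EQ} is governed by the function
\[
P(x)=\int_0^1t^{p-q}\,\Lambda(x,t)^\tau\,\frac{dt}t\,.
\]

\begin{lem}\label{lem:P}
The function $P$ is lower semicontinuous, and the set $Z=\{P=\infty\}$ satisfies
$C_{\alpha,m}(Z)=0$.
\end{lem}

\begin{proof}
The first assertion follows from the lower semicontinuity of
$x\mapsto\sigma(B(x,t))$ and Fatou's lemma. For the second, fix $x$ and put
$\omega_i=\omega(x,2^{-i})$. We have
$\Lambda(x,2^{-j-1})\leq\Lambda(x,1)+C\sum_{i=0}^j\omega_i$. Since $q<p$,
\[
\Bigl(\sum_{i=0}^j\omega_i\Bigr)^\tau
\leq C\max_{0\leq i\leq j}2^{(j-i)\frac{p-q}2}\omega_i^\tau
\leq C\sum_{i=0}^j2^{(j-i)\frac{p-q}2}\omega_i^\tau\,.
\]
Multiplying by $2^{-j(p-q)}$ and summing over $j\geq0$, we obtain
\[
P(x)\leq C\Lambda(x,1)^\tau+C\sum_{i\geq0}2^{-i(p-q)}\omega_i^\tau
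\leq C\Lambda(x,1)^\tau+CW\sigma(x)\,.
\]
Theorem~\ref{thm:pot}$(a)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $Z$ be as in Lemma~\ref{lem:P}, and let $M$ be so large that the closed set
$F=\{P\leq M\}$ is nonempty. Call a dyadic cube $Q$ \emph{near} if
$\dist(x_Q,F)<4\rho_Q$, and \emph{far} otherwise. Let $\delta\leq1$ be the diameter
of the cubes of some generation. Denote by $\mathcal{N}_\delta$ the family of near
cubes with $\rho_Q\leq\delta$. Denote by $\mathcal{F}_\delta$ the family of cubes
that are maximal among the far cubes with $\rho_Q\leq\delta$. We shall
use~\eqref{eq:EQ} on the first family and~\eqref{eq:AQ} on the second.

\emph{Step 1: the covering.}
By~\eqref{eq:L1}, there is $k_\delta>0$, independent of $(u,h)$, such that
$L\lambda_Q\leq k_\delta$ whenever $\rho_Q=\delta$. We claim that, up to a null set,
\begin{equation}\label{eq:cover}
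\{|u|>k_\delta\}\subseteq\bigcup_{Q\in\mathcal{N}_\delta}E_Q\ \cup
\bigcup_{Q\in\mathcal{F}_\delta}A_Q\,.
\end{equation}
Let $k_\delta<|u(y)|<\infty$ and $|u(y)|\leq K\Lambda(y,0)$. Let
$Q_0\supseteq Q_1\supseteq\cdots$ be the dyadic cubes containing $y$, starting from
$\rho_{Q_0}=\delta$. Then $y\in A_{Q_0}$. On the other hand,
\[
L\lambda_{Q_j}\geq2K\Lambda(y,\rho_{Q_j})\to2K\Lambda(y,0)>|u(y)|\,,
\]
so $y\notin A_{Q_j}$ for large $j$. Let $j$ be the first index with
$y\notin A_{Q_{j+1}}$. Then $y\in E_{Q_j}$, and $y\in A_{Q_i}$ for all $i\leq j$. If
$Q_j$ is near, we are done. Otherwise the largest far cube among $Q_0,\dots,Q_j$
belongs to $\mathcal{F}_\delta$. This proves~\eqref{eq:cover}.

\emph{Step 2: near cubes.}
Set
\[
\Sigma(\delta)=\sum_{Q\in\mathcal{N}_\delta}\rho_Q^{p-q}\,\lambda_Q^\tau\,\sigma(3B_Q)\,.
\]
Fix $y\in\R^N$ and let $y'$ be a point of $F$ closest to $y$. If $Q$ is near and
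$y\in3B_Q$, then $|y-y'|\leq7\rho_Q$. Thus $\lambda_Q\leq C\Lambda(y',\rho_Q)$
by~\eqref{eq:L2}, and
\[
\rho_Q^{p-q}\lambda_Q^\tau\leq
C\int_{\rho_Q/2}^{\rho_Q}t^{p-q}\,\Lambda(y',t)^\tau\,\frac{dt}t\,.
\]
Each generation contains at most $C$ cubes with $y\in3B_Q$. Therefore
\[
\sum_{Q\in\mathcal{N}_\delta}\rho_Q^{p-q}\lambda_Q^\tau\,\chi_{3B_Q}(y)\leq CP(y')\leq CM\,.
\]
Integrating with respect to $\sigma$, we get $\Sigma(\delta)\leq CM\sigma(\R^N)$. So
$\Sigma(\delta)$ is the tail of a convergent series, and $\Sigma(\delta)\to0$ as
$\delta\to0$.

\emph{Step 3: far cubes.}
Let $Q\in\mathcal{F}_\delta$ and $y\in3B_Q$. Then $\dist(y,F)>\rho_Q$. If
$\rho_Q<\delta$, the parent of $Q$ is near, whence $\dist(y,F)<12\rho_Q$. For a given
$y$, this leaves at most five possible generations for $Q$. Consequently,
\[
\sum_{Q\in\mathcal{F}_\delta}\chi_{3B_Q}\leq C\chi_{\R^N\setminus F}\,.
\]
Put $\phi_\delta(y)=\sup_{B(y,4\delta)}\phi$. Then $\sup_Q\phi\leq\phi_\delta$ on
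$3B_Q$, and~\eqref{eq:AQ} gives
\[
\sum_{Q\in\mathcal{F}_\delta}\int_{A_Q}h\,\phi\,dy
\leq C\int_{\R^N\setminus F}\phi_\delta\,d\sigma\,.
\]

Combining the three steps with~\eqref{eq:EQ}, we obtain
\[
\int_{\{|u|>k\}}\min\{h,|u|^r|\nabla u|^q\}\,\phi\,dy
\leq C\|\phi\|_\infty\Sigma(\delta)+C\int_{\{P>M\}}\phi_\delta\,d\sigma
\]
for all $k\geq k_\delta$ and all pairs dominated by $\sigma$. We let $k\to\infty$,
then $\delta\to0$, and finally $M\to\infty$. Since $\phi_\delta\to\phi$ uniformly
and the sets $\{P>M\}$ decrease to $Z$, the theorem follows.
\end{proof}


\section{Proof of the absolute continuity property}\label{sect:nec}

Let $u$ and $\hat\mu$ be as in Theorem~\ref{thm:nec}, with $(u,0)$ dominated by
$\sigma$. Enlarging $\sigma$, we may assume that $\hat\mu=\vartheta\sigma$ for a Borel
function $\vartheta$ with $|\vartheta|\leq1$. Fix $\kappa\in(0,1)$ with
$\kappa(r+q)>p-1$ and set
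\[
H=|u|^r|\nabla u|^q\,,\qquad\Gamma=1+\left[\mathbf{M}(H^\kappa)\right]^{1/\kappa}\,,
\]
where $\mathbf{M}$ is the Hardy--Littlewood maximal operator. Since $\mathbf{M}$ is
bounded on $L^{1/\kappa}$, the function $\Gamma$ is locally integrable in $\R^N$.

\begin{lem}\label{lem:flux}
For every $\eps>0$ there is $C_\eps$ such that, whenever $|x-y|<\rho$,
\[
\frac1\rho\int_{B(x,2\rho)}|\nabla u|^{p-1}
\leq\eps\,\sigma(B(x,4\rho))+C_\eps\,\rho^{N-\alpha}\,\Gamma(y)^{1/m'}\,.
\]
\end{lem}

\begin{proof}
We first show that, for all numbers $z,t\geq0$,
\begin{equation}\label{eq:elem}
t^{p-1}\leq\eps\,\psi'(z)t^p+C_\eps\left(1+(z^rt^q)^\kappa\right).
\end{equation}
Choose $\eta>0$ with $\kappa\bigl(\frac r{1+\eta}+q\bigr)\geq p-1$. The inequality is
clear if $t\leq1$ or $\eps\psi'(z)t\geq1$. Otherwise~\eqref{eq:psi} gives
$1<t\leq C_\eps(1+z)^{1+\eta}$. If $z\leq1$, then $t\leq C_\eps$. If $z>1$, then
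$t^{1/(1+\eta)}\leq C_\eps z$, and so $t^{p-1}\leq C_\eps(z^rt^q)^\kappa$. This
proves~\eqref{eq:elem}.

We may assume that $\Gamma(y)<\infty$. Take a cutoff function with
$\chi_{B(x,2\rho)}\leq\zeta\leq\chi_{B(x,4\rho)}$ and $|\nabla\zeta|\leq1/\rho$, and set
\[
d=\left(\rho^q\,\Gamma(y)\right)^{\frac1{r+q}},\qquad z=\frac{|u|}d\,,\qquad
t=\rho\,\zeta\,|\nabla z|\,.
\]
Then $z^rt^q\leq H/\Gamma(y)$. Since $B(x,4\rho)\subseteq B(y,5\rho)$, the integral of
$(z^rt^q)^\kappa$ over $B(x,4\rho)$ is at most $C\rho^N$. Moreover, \eqref{eq:loc}
with $l=0$ gives
\[
\int\psi'(z)\,t^p\leq C\rho^pd^{1-p}\sigma(B(x,4\rho))+C\int t^{p-1}\,.
\]
Integrating~\eqref{eq:elem} over $B(x,4\rho)$ and absorbing, we get for small $\eps$
\[
\int t^{p-1}\leq C\eps\,\rho^pd^{1-p}\sigma(B(x,4\rho))+C_\eps\rho^N\,.
\]
It remains to multiply by $\rho^{-p}d^{p-1}=\rho^{-\alpha}\Gamma(y)^{1/m'}$ and to
rename $\eps$.
\end{proof}

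\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose that $|\hat\mu|$ charges a Borel null set of $C_{\alpha,m}$. By Besicovitch's
differentiation theorem, Egorov's theorem and inner regularity, there are $c>0$ and
a compact set $E\subseteq\Omega$ such that $C_{\alpha,m}(E)=0$, $\sigma(E)>0$,
$|\vartheta|\geq c$ on $E$, and
\[
\frac1{\sigma(B(x,\rho))}\int_{B(x,\rho)}|\vartheta-\vartheta(x)|\,d\sigma\to0
\qquad\text{as $\rho\to0$, uniformly for $x\in E$}\,.
\]
Let $x\in E$ and $2\rho<\dist(E,\partial\Omega)$. Test the equation
$-\dv[a(\cdot,\nabla u)]=\vartheta\sigma$ with a smooth $\zeta$ such that
$\chi_{B(x,\rho)}\leq\zeta\leq\chi_{B(x,2\rho)}$ and $|\nabla\zeta|\leq2/\rho$. We obtain
\[
c\,\sigma(B(x,\rho))\leq\frac{2\beta}\rho\int_{B(x,2\rho)}|\nabla u|^{p-1}
+\int_{B(x,2\rho)}|\vartheta-\vartheta(x)|\,d\sigma\,.
\]
By Lemma~\ref{lem:flux}, there are $\rho_0>0$ and $C'$ such that
\[
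\sigma(B(x,\rho))\leq4^{-N}\sigma(B(x,4\rho))+C'\rho^{N-\alpha}\,\Gamma(y)^{1/m'}
\]
for all $x\in E$ and $|x-y|<\rho\leq\rho_0$. In terms of
$D(\rho)=\rho^{\alpha-N}\sigma(B(x,\rho))$, this reads
\[
D(\rho)\leq4^{-\alpha}D(4\rho)+C'\,\Gamma(y)^{1/m'}\,.
\]
For $\rho>\rho_0$ we have $D(\rho)\leq\rho_0^{\alpha-N}\sigma(\R^N)$. Iterating and
using $\Gamma\geq1$, we find $D(\rho)\leq C''\,\Gamma(y)^{1/m'}$ for all
$\rho>|x-y|$, with $C''$ independent of $x$, $y$ and $\rho$.

If a ball $B(y,\rho)$ contains a point $x\in E$, it is contained in $B(x,2\rho)$.
Hence
\[
\sup_{0<\rho\leq1}\rho^{\alpha-N}\sigma(E\cap B(y,\rho))\leq2^NC''\,\Gamma(y)^{1/m'}
\qquad\text{for all $y\in\R^N$}\,.
\]
The left hand side has bounded support, so it belongs to $L^{m'}(\R^N)$.
Theorem~\ref{thm:pot}$(b)$, applied to the restriction of $\sigma$ to $E$, gives
$\sigma(E)=0$, a contradiction.
\end{proof}


\end{document}
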